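\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Liquid Crystal Flow in $L^3_{\uloc}(\R^3)$ by a Pointwise Majorant]
{A Short Proof of Well-Posedness of Nematic Liquid Crystal Flow in $L^3_{\uloc}(\R^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hineman and Wang that the simplified
nematic liquid crystal flow in $\R^3$ is locally well-posed when $(u_0,\nabla d_0)$ is small in
$L^3_{\uloc}(\R^3)$. The solution comes from one contraction in a weighted supremum norm. The
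square of the weight is the Poisson extension of $|(u_0,\nabla d_0)|^2$ to height $\sqrt t$, and the
nonlinear estimate reduces to the semigroup law of the Poisson kernel. The resulting pointwise
bound also gives the $L^3_{\uloc}$-estimate, the constraint $|d|=1$, the blow-up criterion and
uniqueness. No condition on $d_0$ at infinity is needed.
\end{abstract}
\maketitle

\section{Introduction}

We study the initial value problem for the simplified Ericksen--Leslie system
\begin{equation}\label{LLF}
\left\{
\begin{aligned}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla P&=-\lambda\nabla\cdot(\nabla d\odot\nabla d),\\
\nabla\cdot u&=0,\\
d_t+u\cdot\nabla d&=\gamma(\Delta d+|\nabla d|^2d)
\end{aligned}
\right.
\qquad\text{in }\R^3\times(0,T),
\end{equation}
with data $(u_0,d_0):\R^3\to\R^3\times S^2$, $\nabla\cdot u_0=0$. The unknowns are the velocity $u$,
the pressure $P$ and the director $d$, which takes values in the unit sphere $S^2$. The matrix
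$\nabla d\odot\nabla d$ has entries $\partial_jd\cdot\partial_kd$, and $\nu,\lambda,\gamma>0$ are fixed.

Lin \cite{lin} derived \eqref{LLF} from the theory of Ericksen \cite{ericksen} and Leslie
\cite{leslie}. For rough data, Wang \cite{wang} proved well-posedness when $(u_0,d_0)$ is small in
$\mathrm{BMO}^{-1}\times\mathrm{BMO}$, building on Koch--Tataru \cite{KT} and Koch--Lamm \cite{KL}.
Lin--Ding \cite{LD} treated $(u_0,\nabla d_0)\in L^3$, and Qin \cite{qin} treated Besov--Morrey data.
For the Navier--Stokes equation, Maekawa--Terasawa \cite{MT} carried Kato's method \cite{kato} over
to uniformly local spaces.

Hineman--Wang \cite{HW} proved that \eqref{LLF} is locally well-posed for small
$(u_0,\nabla d_0)\in L^3_{\uloc}$, with a uniform bound and a blow-up criterion in the same norm.
Their proof combines a local $L^3$-energy inequality, a commutator estimate for the pressure, an
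$\epsilon$-regularity theorem for suitable weak solutions, an approximation of the data and a
compactness argument. For uniqueness it uses the estimates of \cite{wang}. Our purpose is to prove
their theorem without any of these tools.

\begin{defn}
A function $h$ belongs to $L^3_{\uloc}(\R^3)$ if
\[
\|h\|_{L^3_R}:=\sup_{x\in\R^3}\Big(\int_{B_R(x)}|h|^3\Big)^{1/3}
\]
is finite for some $R>0$. By a covering argument, different radii give equivalent norms.
\end{defn}

We fix some notation. We write $U=(u,d)$ and
\[
w=(u,\nabla d),\qquad |w|=(|u|^3+|\nabla d|^3)^{1/3},
\]
and define $U_0$, $w_0$ in the same way. Functions in $C_b^\infty$ are smooth, and they and all their
derivatives are bounded. The space $C^0_*([0,b],L^3_{\uloc})$ consists of the bounded maps
$h:[0,b]\to L^3_{\uloc}$ that are continuous on $(0,b]$ and satisfy $h(t)\to h(0)$ in $L^3_{\loc}$ as
$t\downarrow0$. The heat kernel is $G_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$. Convolutions are in $x$,
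repeated indices are summed, and $a\lesssim b$ means $a\le Cb$ with a universal constant $C$.

\begin{defn}\label{solution}
A \emph{smooth solution} on $(0,T)$ is a map $(u,d):\R^3\times(0,T)\to\R^3\times S^2$ that lies in
$C^\infty_b(\R^3\times[a,b])$ whenever $0<a<b<T$, and solves \eqref{LLF} with a pressure satisfying
\begin{equation}\label{normal}
\lim_{\sigma\to\infty}G_\sigma*\nabla P(\cdot,t)=0\quad\text{pointwise, for each }t\in(0,T).
\end{equation}
\end{defn}

Condition \eqref{normal} holds if $P(x,t)=o(|x|)$ as $|x|\to\infty$, or if
$P(\cdot,t)\in\mathrm{BMO}$. It is implicit in \cite{HW}, where $P$ is given by Riesz transforms and
the uniqueness proof starts from the Duhamel formula with the Leray projection. Some such condition
is necessary for uniqueness: $u=c(t)$, $P=-c'(t)\cdot x$ and a constant $d$ solve \eqref{LLF} for
every smooth $c$.

The main theorem is the following.

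\begin{thm}\label{main}
There are $\epsilon_0>0$ and $C_0>0$ with the following property. Let
$(u_0,d_0):\R^3\to\R^3\times S^2$ satisfy $\nabla\cdot u_0=0$ and
\begin{equation}\label{small}
\|(u_0,\nabla d_0)\|_{L^3_R}\le\epsilon_0
\end{equation}
for some $0<R<\infty$. Then \eqref{LLF} has a smooth solution $(u,d)$ on a maximal interval
$(0,T_0)$, with $R^2<T_0\le\infty$, such that:
\begin{enumerate}
\item[(i)] $(u,d,\nabla d)(t)\to(u_0,d_0,\nabla d_0)$ in $L^3_{\loc}(\R^3)$ as $t\downarrow0$.
\item[(ii)] $(u,d)\in C_b^\infty(\R^3\times[a,b])$ and $(u,\nabla d)\in C^0_*([0,b],L^3_{\uloc})$
whenever $0<a<b<T_0$.
\item[(iii)] $\|(u,\nabla d)(t)\|_{L^3_R}\le C_0\epsilon_0$ for $0\le t\le R^2$.
\item[(iv)] If $T_0<\infty$, then
$\displaystyle\liminf_{t\uparrow T_0}\|(u,\nabla d)(t)\|_{L^3_r}>\epsilon_0$ for every $0<r<\infty$.
\end{enumerate}
The solution is unique: every smooth solution that satisfies {\rm(i)}, and satisfies the bound in
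{\rm(iii)} for all small $t$, is a restriction of $(u,d)$.
\end{thm}

This contains the main theorem of \cite{HW}, with their constant $\tau_0$ equal to $1$. We do not
need their hypothesis that $d_0-e_0\in L^3(\R^3)$ for some $e_0\in S^2$, and (iv) has $\liminf$ in
place of their $\limsup$.

The proof is built on the explicit function
\[
W(x,t)=\Big(\frac1{\pi^2}\int_{\R^3}\frac{\sqrt t\,|w_0(y)|^2}{(t+|x-y|^2)^2}\,dy\Big)^{1/2},
\]
and has three ingredients.
\begin{itemize}
\item The Duhamel integral of $W^2$ is at most $C\sqrt t\,W^2$, by the semigroup law of the Poisson
kernel.
\item Hypothesis \eqref{small} makes $\sqrt t\,W$ small. Hence the Duhamel map is a contraction on
the set $\{|d|\le A,\ |w|\le AW\}$ for a universal constant $A$.
\item Restarting this contraction at positive times gives both the blow-up criterion and uniqueness.
\end{itemize}
A proof along the lines of \cite{kato,MT} would need $L^p$--$L^q$ estimates in uniformly local spaces
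and auxiliary time-weighted norms. A proof through \cite{wang} would need the Koch--Tataru bilinear
estimate, and then a separate argument to propagate the $L^3_{\uloc}$-norm. Here the bound
$|w|\le AW$ controls the $L^\infty$-norm, the $L^3_{\uloc}$-norm and the initial trace at once.

Several ideas are borrowed. Supersolutions made from the linear evolution of a power of the data go
back to Weissler \cite{weissler} and Robinson--Sier\.z\k{e}ga \cite{RS}. Closest to our method is the
work of Ishige--Kawakami--Okabe \cite{IKO1,IKO2} on existence for scalar parabolic equations. They
dominate a sign-changing kernel by a rescaled fractional heat kernel, and our $H_t$ below is the case
$\theta=1$, $d=2$ of \cite[Theorem 1.1]{IKO2}. Pointwise domination for the Navier--Stokes equation
appears in Ossiander \cite{ossiander} and Lemari\'e-Rieusset \cite{LR}. As in \cite{KL,wang}, we
solve without the constraint $|d|=1$ and verify it afterwards. Restarting at positive times to prove
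uniqueness is a device of Brezis \cite{brezis}. Our contribution is to use $W$ as the weight of the
contraction for \eqref{LLF} and to derive all of Theorem \ref{main} from it. No result of the papers
just mentioned is used in the proof.

As in \cite{HW}, we take $\nu=\lambda=\gamma=1$. For other values, the kernels below are evaluated at
$\nu t$ in the equation for $u$ and at $\gamma t$ in the equation for $d$, and only the constants change.

In \S2 we estimate $W$. In \S3 we show that bounded solutions of the integral equations are smooth.
The contraction is in \S4, and Theorem \ref{main} is proved in \S5.

\section{Inequalities for the Poisson majorant}

The kernel of $e^{t\Delta}\mathbb P\nabla\cdot$, where $\mathbb P$ is the Leray projection, is
\begin{equation}\label{oseen}
K_t^{ijk}=\delta^{ij}\partial_kG_t+\int_t^\infty\partial_i\partial_j\partial_kG_\sigma\,d\sigma .
\end{equation}
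It acts on matrix fields by $(K_t*F)^i=K_t^{ijk}*F^{jk}$. We take \eqref{oseen} as the definition. It
gives $G_s*K_t=K_{s+t}$ and, since $\Delta G_\sigma=\partial_\sigma G_\sigma$, also
$\partial_iK^{ijk}_t=0$.

Let $L_t$ stand for either $K_t$ or $\nabla G_t$. The bounds
$|\nabla^mG_t(x)|\le C_m(t+|x|^2)^{-(3+m)/2}$ and an integration in $\sigma$ give
\begin{equation}\label{decay}
|L_t(x)|\lesssim(t+|x|^2)^{-2},\qquad|\nabla L_t(x)|\lesssim(t+|x|^2)^{-5/2}.
\end{equation}

The Poisson kernel $p_a(x)=\pi^{-2}a(a^2+|x|^2)^{-2}$ of $\R^3$ has integral $1$ and satisfies
$p_a*p_b=p_{a+b}$ (see \cite[Chapter III, \S2]{stein}). Put $H_t=p_{\sqrt t}$. By \eqref{decay} and
the decay of the Gaussian,
\begin{equation}\label{dominate}
G_t\lesssim H_t,\qquad|L_t|\lesssim t^{-1/2}H_t .
\end{equation}

\begin{lemma}\label{majorant}
Let $0\le g\in L^3_{\uloc}(\R^3)$ and $W(t)=(H_t*g^2)^{1/2}$. Then, pointwise in $\R^3\times(0,\infty)$,
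\begin{equation}\label{key}
\int_0^t\frac{H_{t-s}*W^2(s)}{\sqrt{t-s}}\,ds\le3\sqrt t\,W^2(t),\qquad
\int_0^tH_{t-s}*W^2(s)\,ds\le2t\,W^2(t).
\end{equation}
There is a universal constant $C_1$ such that, for every $R>0$ and $0<t\le2R^2$,
\begin{equation}\label{Wbounds}
\|W(t)\|_{L^3_R}\le\|g\|_{L^3_R},\qquad\sqrt t\,\|W(t)\|_{L^\infty}\le C_1\|g\|_{L^3_R}.
\end{equation}
Moreover, $\sqrt t\,W(t)\to0$ locally uniformly as $t\downarrow0$.
\end{lemma}

\begin{proof}
For $0<s<t$, the number $a=\sqrt{t-s}+\sqrt s$ lies in $[\sqrt t,\sqrt{2t}]$. Hence
$H_{t-s}*H_s=p_a\le\sqrt2\,H_t$, and so
\[
H_{t-s}*W^2(s)\le\sqrt2\,W^2(t).
\]
Integrating in $s$ proves \eqref{key}.

Jensen's inequality gives $W^3(t)\le H_t*g^3$. Integrating this over a ball of radius $R$ proves the
first bound in \eqref{Wbounds}. It also gives
\[
\big(\sqrt t\,W(x,t)\big)^3\le\psi_t(x):=\frac1{\pi^2}\int_{\R^3}\Big(1+\frac{|x-y|^2}{t}\Big)^{-2}g^3(y)\,dy .
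\]
For $t\le2R^2$, we split $\R^3$ into cubes of side $R$ and find
\[
\psi_t(x)\lesssim\sum_{k\in\mathbb Z^3}(1+|k|)^{-4}\|g\|_{L^3_R}^3\lesssim\|g\|_{L^3_R}^3 .
\]
This is the second bound. By dominated convergence, the functions $\psi_t$ are continuous and
decrease pointwise to $0$ as $t\downarrow0$. By Dini's theorem the convergence is locally uniform.
\end{proof}

We will also use two standard facts, both proved by splitting the convolution into a large ball and
its complement. First, $G_t*h\to h$ in $L^3_{\loc}$ as $t\downarrow0$ for $h\in L^3_{\uloc}$. Second,
if $h_\tau\to h$ in $L^1_{\loc}$ as $\tau\downarrow0$ and $\sup_{\tau,x}\int_{B_1(x)}|h_\tau|<\infty$,
then for each $t>0$
\begin{equation}\label{limits}
H_t*h_\tau\to H_t*h\quad\text{and}\quad G_{t-\tau}*h_\tau\to G_t*h\quad\text{pointwise}.
\end{equation}

\section{Regularity of bounded mild solutions}

Set
\[
F=F(U)=u\otimes u+\nabla d\odot\nabla d,\qquad f=f(U)=|\nabla d|^2d-u\cdot\nabla d .
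\]
The integral form of \eqref{LLF}, started at time $\tau$, is
\begin{equation}\label{mild}
\left\{
\begin{aligned}
u(t)&=G_{t-\tau}*u(\tau)-\int_\tau^tK_{t-s}*F(s)\,ds,\\
d(t)&=G_{t-\tau}*d(\tau)+\int_\tau^tG_{t-s}*f(s)\,ds .
\end{aligned}
\right.
\end{equation}
Differentiating the second line shows that each component of $w(t)-G_{t-\tau}*w(\tau)$ is a time
integral of convolutions of $L_{t-s}$ with $F(s)$ or $f(s)$.

The next lemma is classical in nature, and we prove it for completeness. It does not assume $|d|=1$.

\begin{lemma}\label{regularity}
Let $(u,d):\R^3\times(0,T)\to\R^3\times\R^3$ satisfy $\nabla\cdot u=0$. Suppose that $u,d,\nabla d$ are
bounded on every strip $\R^3\times[a,b]$ with $0<a<b<T$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $(u,d)$ is $C_b^\infty$ on every such strip and solves \eqref{LLF} with a pressure
satisfying \eqref{normal}.
\item[(b)] \eqref{mild} holds for all $0<\tau<t<T$.
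\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1}. {\it The pressure}. For $F\in C_b^\infty(\R^3)$, define
\begin{equation}\label{Pi}
\Pi=\int_0^\infty\nabla\partial_j\partial_kG_\sigma*F^{jk}\,d\sigma .
\end{equation}
The integrand and each of its $x$-derivatives is $O(\min\{1,\sigma^{-3/2}\})$. So $\Pi$ is a curl-free
field in $C_b^\infty(\R^3)$, and hence a gradient. The function $G_t*\Pi$ is the same integral taken
over $(t,\infty)$. Therefore
\begin{equation}\label{KPi}
\lim_{t\to\infty}G_t*\Pi=0,\qquad G_t*(\nabla\cdot F+\Pi)=K_t*F .
\end{equation}

\smallskip
\noindent{\bf Step 2}. {\it {\rm(a)} implies {\rm(b)}}. The first equation of \eqref{LLF} shows that
$\nabla P(t)\in C_b^\infty(\R^3)$, and its divergence reads $-\Delta P=\partial_j\partial_kF^{jk}$. Thus
\[
-\partial_\sigma(G_\sigma*\nabla P)=\nabla\partial_j\partial_kG_\sigma*F^{jk}.
\]
Integrating over $\sigma\in(0,\infty)$ and using \eqref{normal}, we get $\nabla P=\Pi$. By
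\eqref{KPi}, \eqref{mild} is then the Duhamel formula for the heat equations
\begin{equation}\label{heat}
u_t-\Delta u=-\nabla\cdot F-\Pi,\qquad d_t-\Delta d=f .
\end{equation}

\smallskip
\noindent{\bf Step 3}. {\it {\rm(b)} implies {\rm(a)}}. A space-time convolution of an integrable
function with a bounded one is continuous. So \eqref{mild} shows that $u,d,\nabla d$ are continuous.

For $r=0,\frac12,1,\frac32,\dots$, let $\|\cdot\|_r$ be the norm of $C_b^r(\R^3)$, which is a
H\"older norm when $r$ is not an integer. We claim that
\begin{equation}\label{gain}
\|L_t*h\|_{r+1/2}\le C_r(t^{-1/2}+t^{-3/4})\|h\|_r .
\end{equation}
Since derivatives commute with convolution, it suffices to take $r=0$ and $r=\frac12$. By \eqref{decay},
\[
\int|L_t|\lesssim t^{-1/2},\qquad\int|\nabla L_t|\lesssim t^{-1},\qquad
\int|y|^{1/2}|\nabla L_t(y)|\,dy\lesssim t^{-3/4}.
\]
For $r=0$, interpolate between the first two bounds. For $r=\frac12$, use the first and the third,
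together with $\nabla L_t*h(x)=\int\nabla L_t(y)\,(h(x-y)-h(x))\,dy$.

Suppose that $\|w(t)\|_r$ is locally bounded on $(0,T)$, as it is for $r=0$. Then so are
$\|d(t)\|_r$, $\|F(t)\|_r$ and $\|f(t)\|_r$. The factor in \eqref{gain} is integrable at $t=0$, so
\eqref{mild} with $\tau=a/2$ shows that $\|w(t)\|_{r+1/2}$ is bounded on $[a,b]$. By induction, all
$x$-derivatives of $(u,d)$ are bounded on each strip. By interpolation they are also continuous in
$(x,t)$.

By \eqref{KPi}, \eqref{mild} is now the Duhamel formula for \eqref{heat}, with continuous sources
whose $x$-derivatives are bounded on each strip. Hence \eqref{heat} holds classically. This is
\eqref{LLF} with $\nabla P=\Pi$, and \eqref{normal} follows from \eqref{KPi}. Differentiating
\eqref{heat} and \eqref{Pi} repeatedly bounds all time derivatives.
\end{proof}

\section{Existence of dominated solutions}

By \eqref{dominate} we can fix a universal constant $A\ge2$ with $G_t\le(A/2)^2H_t$.

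\begin{prop}\label{contraction}
There is a universal constant $\eta\in(0,1)$ with the following property. Suppose that
$\nabla\cdot u_0=0$, $|d_0|=1$ and $|w_0|\le g\in L^3_{\uloc}(\R^3)$. Suppose also that
$W(t)=(H_t*g^2)^{1/2}$ satisfies
\begin{equation}\label{eta}
\sqrt t\,W\le\eta\quad\text{in }\R^3\times(0,T).
\end{equation}
Then \eqref{mild}, with $\tau=0$ and $U(0)=U_0$, has exactly one solution such that
\begin{equation}\label{ball}
|d|\le A,\qquad|w|\le AW\quad\text{in }\R^3\times(0,T).
\end{equation}
It is a smooth solution on $(0,T)$, and it has property {\rm(i)} of Theorem \ref{main}.
\end{prop}

\begin{proof}
{\bf Step 1}. {\it The fixed point}. For measurable $U=(u,d):\R^3\times(0,T)\to\R^3\times\R^3$, let
$\|U\|$ be the least $m\ge0$ such that $|d|\le m$ and $|w|\le mW$ almost everywhere. The maps with
$\|U\|<\infty$ form a Banach space, and \eqref{ball} describes its closed ball of radius $A$. Write
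\eqref{mild} as $U=G_t*U_0+B(U)$. By the Cauchy--Schwarz inequality and the choice of $A$,
\[
|G_t*w_0|\le(G_t*g^2)^{1/2}\le\tfrac A2W,\qquad|G_t*d_0|\le1 .
\]
Thus $\|G_t*U_0\|\le A/2$.

Let $U$ and $V$ lie in the ball. Each term of $F$ and $f$ is a product of two components of $w$ and
at most one component of $d$. Hence
\[
|F(U)-F(V)|+|f(U)-f(V)|\lesssim\|U-V\|\,W^2 .
\]
By \eqref{dominate} and \eqref{key}, the difference $(v,e)=B(U)-B(V)$ satisfies
\begin{equation}\label{lipschitz}
|(v,\nabla e)|\lesssim\|U-V\|\,(\sqrt t\,W)\,W,\qquad|e|\lesssim\|U-V\|\,(\sqrt t\,W)^2 .
\end{equation}
So \eqref{eta} gives $\|B(U)-B(V)\|\le\frac12\|U-V\|$ if $\eta$ is small. Since $B(0)=0$, the map
$U\mapsto G_t*U_0+B(U)$ is a contraction of the ball into itself. Let $U$ be its unique fixed point,
defined at every point by the right-hand side of \eqref{mild}.

\smallskip
\noindent{\bf Step 2}. {\it Smoothness and initial values}. We have $|w|\le A\eta\,t^{-1/2}$, and
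$\nabla\cdot u=0$ because $\partial_iK_t^{ijk}=0$. The identities $G_s*G_t=G_{s+t}$ and
$G_s*K_t=K_{s+t}$, together with Fubini's theorem, give \eqref{mild} for every $\tau\in(0,T)$. So $U$
has property (a) of Lemma \ref{regularity}. Taking $V=0$ in \eqref{lipschitz} gives
\[
|w(t)-G_t*w_0|\lesssim(\sqrt t\,W)\,W,\qquad|d(t)-G_t*d_0|\lesssim(\sqrt t\,W)^2 .
\]
By Lemma \ref{majorant}, both right-hand sides tend to $0$ in $L^3_{\loc}$ as $t\downarrow0$. This
proves (i).

\smallskip
\noindent{\bf Step 3}. {\it The constraint $|d|=1$}. The function $\rho=|d|^2-1$ is bounded, and it solves
\[
\rho_t-\Delta\rho=2|\nabla d|^2\rho-\nabla\cdot(\rho u).
\]
Let $m=\sup|\rho|$. Apply the Duhamel formula from time $\tau>0$ and let $\tau\downarrow0$. The term
$G_{t-\tau}*\rho(\tau)$ tends to $0$ by (i) and \eqref{limits}. Using \eqref{dominate}, \eqref{key}
and \eqref{eta}, we are left with
\[
|\rho(t)|\lesssim m\int_0^t\Big(H_{t-s}*W^2(s)+\frac{\eta}{\sqrt{t-s}\sqrt s}\Big)\,ds
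\le(2\eta^2+\pi\eta)\,m .
\]
For small $\eta$ this gives $m\le m/2$. Hence $m=0$.
\end{proof}

\section{Continuation, uniqueness and proof of Theorem \ref{main}}

\noindent{\bf Proof of Theorem \ref{main}}. Fix any $C_0\ge A$, and set
\[
\epsilon_1=\eta/C_1,\qquad\epsilon_0=\epsilon_1/C_0<\epsilon_1 .
\]
By \eqref{Wbounds}, Proposition \ref{contraction} applies with $g=|w_0|$ and $T=2r^2$ to any
admissible data with $\|w_0\|_{L^3_r}\le\epsilon_1$. The proof has four steps.

\medskip
\noindent{\bf Step 1}. {\it Existence}. Taking $r=R$, we obtain a smooth solution $U$ on $(0,2R^2)$
with property (i). By \eqref{ball} and \eqref{Wbounds},
\[
\|w(t)\|_{L^3_R}\le A\|W(t)\|_{L^3_R}\le A\|w_0\|_{L^3_R}\le C_0\epsilon_0 .
\]
This is (iii).

\medskip
\noindent{\bf Step 2}. {\it Restarting at a positive time}. Consider two smooth solutions on
$(\tau,b)$ that satisfy \eqref{mild} with the same value at time $\tau$, and that both satisfy
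$|w|\le M$ on $[\tau,b)$. We claim that they coincide. Apply Proposition \ref{contraction} at time
$\tau$ with $g\equiv M$, so that $W\equiv M$. Both solutions satisfy \eqref{ball}, so they agree up to
time $\min\{b,\tau+\eta^2/M^2\}$. By Lemma \ref{regularity} we can repeat this with the same $M$, and
finitely many repetitions prove the claim.

In particular, smooth solutions that agree at one positive time agree at all later times at which
both exist. So $U$ has a unique maximal extension, to an interval $(0,T_0)$ with $T_0\ge2R^2$.

Now let $\tilde U$ be any smooth solution on $(0,\tilde T)$, and suppose that
$\|\tilde w(\tau)\|_{L^3_r}\le\epsilon_1$ for some $\tau\in(0,\tilde T)$ and $r>0$. Proposition
\ref{contraction}, with $g=|\tilde w(\tau)|$, gives a smooth solution on $(\tau,\tau+2r^2)$ that
starts from $\tilde U(\tau)$. This solution satisfies $|w|\le A\|\tilde w(\tau)\|_{L^\infty}$, so by
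the claim it agrees with $\tilde U$ where both are defined. Therefore $\tilde U$ extends as a smooth
solution at least up to time $\tau+2r^2$, and
\begin{equation}\label{restart}
|\tilde w(\tau+t)|^2\le A^2\,H_t*|\tilde w(\tau)|^2\qquad\text{for }0<t<2r^2 .
\end{equation}

\medskip
\noindent{\bf Step 3}. {\it Properties {\rm(ii)} and {\rm(iv)}}. On each interval
$[a,b]\subset(0,T_0)$, $U$ is $C_b^\infty$, so $w$ is Lipschitz in time with values in
$L^\infty\subset L^3_{\uloc}$. Together with (i) and (iii), this proves (ii).

Let $T_0<\infty$ and $r>0$. By Step 2 and the maximality of $T_0$, we have
$\|w(\tau)\|_{L^3_r}>\epsilon_1$ whenever $\max\{0,T_0-2r^2\}<\tau<T_0$. Since
$\epsilon_1>\epsilon_0$, this proves (iv).

\medskip
\noindent{\bf Step 4}. {\it Uniqueness}. Let $\tilde U$ be a smooth solution on $(0,\tilde T)$ that
satisfies (i), with $\|\tilde w(\tau)\|_{L^3_R}\le C_0\epsilon_0=\epsilon_1$ for all small $\tau>0$.
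Put $T=\min\{\tilde T,2R^2\}$. Then \eqref{restart} holds with $r=R$ for all small $\tau$. Letting
$\tau\downarrow0$ and using (i) and \eqref{limits}, we get
\[
|\tilde w(t)|^2\le A^2\,H_t*|w_0|^2=A^2W^2(t)\qquad\text{for }0<t<T .
\]
Since also $|\tilde d|=1$, $\tilde U$ satisfies \eqref{ball}.

By Lemma \ref{regularity}, $\tilde U$ satisfies \eqref{mild} for every $\tau>0$, and we let
$\tau\downarrow0$ there too. The linear terms converge by \eqref{limits}. The integrals converge by
\eqref{dominate} and \eqref{key}, because $|F(\tilde U)|+|f(\tilde U)|\lesssim W^2$. So $\tilde U$
solves \eqref{mild} with $\tau=0$ and data $U_0$, and Proposition \ref{contraction} gives $\tilde U=U$
on $(0,T)$. By Step 2, $\tilde T\le T_0$ and $\tilde U=U$ on $(0,\tilde T)$. \qed

\begin{rem}
If $\|w_0\|_{L^3(\R^3)}\le\epsilon_0$, then \eqref{small} holds for every $R$. Hence $T_0=\infty$, and
\eqref{ball} and \eqref{Wbounds} give
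\[
\|w(t)\|_{L^3(\R^3)}+\sqrt t\,\|w(t)\|_{L^\infty(\R^3)}\lesssim\|w_0\|_{L^3(\R^3)}\qquad\text{for all }t>0 .
\]
For such data, a separate theorem of \cite{HW} also shows that the $L^3$-energy is monotone. That
statement is not part of Theorem \ref{main}, and we do not reprove it.
\end{rem}

\end{document}
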